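\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\JM}{\mathrm{JM}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
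\DeclareMathOperator{\Hilb}{Hilb}

\title[The full center of the cyclotomic Hecke algebra]{Integral K-theory of the Gieseker variety and the full center of the cyclotomic Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Gieseker varieties and cyclotomic Hecke algebras}
The Gieseker variety $\cG=\cG(n,r)$ parametrizes framed torsion-free sheaves on $\mathbb{P}^2$ of rank $r$ with $c_2=n$. A torus $\cT$ of rank $r+1$ acts on it symplectically, with fixed points labelled by the set $\cP$ of $r$-multipartitions of $n$. The same set labels the generic simple modules of the cyclotomic Hecke algebra $\bH=\bH_{n,r}$ of \cite{AK}. Both $K_\cT(\cG)$ and $\bH$ are algebras over
\[
\cR=\Z[q^{\pm1},Q_1^{\pm1},\dots,Q_r^{\pm1}].
\]
All $K$-groups in this paper have integer coefficients. For a commutative $\cR$-algebra $S$ we write $\bH_S=\bH\otimes_\cR S$. The symmetric polynomials in the Jucys--Murphy elements $L_1,\dots,L_n$ form a subalgebra $Z(\bH_S)^\JM$ of the center $Z(\bH_S)$, called the Jucys--Murphy center.

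\subsection{From cohomology to $K$-theory}
Lehn and Sorger \cite{LS} and Vasserot \cite{Vas} described the cohomology ring of $\cG(n,1)=\Hilb_n(\A^2)$ through the center of the group algebra of $\Sn$. For any $r$, the equivariant cohomology of $\cG$ is the center of the degenerate cyclotomic Hecke algebra, by Shan, Varagnolo and Vasserot \cite{SVV}; see also \cite{KS}.

Krylov, Paegelow and Shlykov \cite[Theorem A]{KPS} proved that $K_\cT(\cG)\otimes\C\simeq Z(\bH)^\JM\otimes\C$. Hu, Mathas, Shi and Webster then proved the center conjecture, and with it an isomorphism between $K_\cT(\cG)$ and the full center over $\cR[(q-1)^{-1}]$ \cite[Theorems B and C]{HMSW}. Over $\cR$ itself the Jucys--Murphy center is too small, as an example of Ariki \cite[\S2]{Ari} shows. So these results do not describe $Z(\bH)$, nor the center of any specialization in which $q-1$ is not a unit, such as the group algebra of $G(r,1,n)$.

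\subsection{Main result}
We show that the Gieseker variety determines the full center with no restriction on $q-1$. The extra datum is a filtration by supports. Let $\varpi\colon\cG\to\A^n$ send an ADHM quadruple $(X,Y,\gamma,\delta)$ to the characteristic polynomial of $X$. Let $F^k\subset K_\cT(\cG)$ be spanned by the classes of equivariant coherent sheaves supported over a closed subset of $\A^n$ of codimension at least $k$. For $\lambda\in\cP$, let $\ell(\lambda)$ be the total number of rows of $\lambda$, and put
\[
d(\lambda)=n-\ell(\lambda).
\]
Let $\xi_\lambda\in K_\cT(\cG)$ be the class of the closure of the Bia{\l}ynicki-Birula cell of $\lambda$, for the cocharacter chosen in Section~\ref{ss:cells}.

\begin{introthm}[Theorem \ref{thm:main}, Corollary \ref{cor:basechange}]\label{A}
Let $n,r\ge1$.
\begin{enumerate}
\item[(a)] There is an isomorphism of $\cR$-algebras $\Phi\colon K_\cT(\cG)\to Z(\bH)^\JM$ sending the $i$-th exterior power of the tautological bundle to $e_i(L_1,\dots,L_n)$.
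\item[(b)] The full center is
\[
Z(\bH)=\sum_{k\ge0}(q-1)^{-k}\,\Phi(F^k),
\]
and the elements $(q-1)^{-d(\lambda)}\Phi(\xi_\lambda)$, $\lambda\in\cP$, form a basis of it.
\item[(c)] For every commutative $\cR$-algebra $S$ the same elements give a basis of $Z(\bH_S)$, and
\[
Z(\bH_S)/Z(\bH_S)^\JM\simeq\bigoplus_{\lambda\in\cP}S/(q-1)^{d(\lambda)}S .
\]
\end{enumerate}
\end{introthm}

Part (a) is the integral form of \cite[Theorem A]{KPS}, and we prove it by the strategy of that paper. The main new content is in (b) and (c). The proof of (b) compares the Schur elements of $\bH$ with the normal weights of the cells. It does not use \cite{HMSW}; inverting $q-1$ in Theorem~\ref{A} gives back their description of the center.

\subsection{Relation to the center conjecture}
The center conjecture \cite[Conjecture 3.1]{McG} is the equality $Z(\bH_S)=Z(\bH_S)^\JM$ for $q-1$ invertible. Theorem~\ref{A} leads to a version without this hypothesis. Put $f(u)=\prod_{c=1}^r(u-Q_c)$. The elements
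\[
M_i=\frac{f(L_i)}{q-1}
\]
lie in $\bH$, so they make sense in every $\bH_S$.

\begin{introthm}[Theorem \ref{thm:generators}]\label{B}
For every commutative $\cR$-algebra $S$, the center of $\bH_S$ consists of the polynomials in the $n$ pairs $(L_i,M_i)$ that are symmetric under permutations of the pairs.
\end{introthm}

For $r=1$ this is the Dipper--James conjecture, proved by Francis and Graham \cite{FG}.

\subsection{Corollaries of the main result}
The authors of \cite{KPS} ask for an algebraic counterpart of the geometric basis of $Z(\bH)^\JM$, and for an explicit description of its specialization at $q=1$. Hu and Shi \cite{HS} constructed a basis $(\beta_\lambda)$ of the cocenter $\Tr(\bH)=\bH/[\bH,\bH]$. Let $(\Gamma_\lambda)$ be the dual basis of $Z(\bH)$, and let $\cL\subset\cG$ be the central fiber of the affinization map.

\begin{introthm}[Theorem \ref{thm:cocenter}]\label{C}
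The elements $(q-1)^{d(\lambda)}\Gamma_\lambda$ form a basis of $Z(\bH)^\JM\simeq K_\cT(\cG)$. Dually, $K^\cT(\cL)$ is the lattice in $\Tr(\bH)[(q-1)^{-1}]$ with basis $(q-1)^{-d(\lambda)}\beta_\lambda$.
\end{introthm}

At $q=1$ we deduce a Lehn--Sorger--Vasserot theorem for integral $K$-theory in every rank (Corollary~\ref{cor:gr}). We also determine the ring $Z(\bH)^\JM|_{q=1}$ itself, by a basis and a formula for the structure constants (Theorem~\ref{thm:q1}).

\subsection{The scaling torus}
The torus $\cT$ has codimension one in a torus $\tT$ that rescales the symplectic form. It is left open in \cite{KPS} what the deformation $K_{\tT}(\cG)$ means for the Hecke algebra. The natural guess is that it is central in a deformation of $\bH$. This fails already to first order, so in this sense the torus in Theorem~\ref{A} cannot be enlarged.

\begin{introthm}[Theorem \ref{thm:nogo}]\label{D}
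Over $\C$, the map $\Phi$ lifts to a homomorphism from $K_{\tT}(\cG)$ to the center of some flat first-order deformation of $\bH$ if and only if $n=1$ or $(n,r)=(2,1)$.
\end{introthm}

\subsection{Structure of the paper}
Section~\ref{s:prelim} introduces the cells and the support filtration. Section~\ref{s:main} proves parts (a) and (b) of Theorem~\ref{A}. Section~\ref{s:cocenter} treats the cocenter and proves part (c) and Theorem~\ref{C}. Section~\ref{s:app} contains Theorem~\ref{B}, the results at $q=1$, and Theorem~\ref{D}.

\section{Preliminaries}\label{s:prelim}

Let $\F$ be the fraction field of the factorial ring $\cR$. We write $x\doteq y$ if $x,y\in\F$ differ by a unit of $\cR$. We put $[m]=(q^m-1)/(q-1)$ and $[m]!=[1][2]\cdots[m]$.

\subsection{Gieseker space}
Let $V=\C^n$ and $W=\C^r$. Consider quadruples $X,Y\colon V\to V$, $\gamma\colon W\to V$, $\delta\colon V\to W$ such that $[X,Y]+\gamma\delta=0$ and $\gamma(W)$ generates $V$ under $X$ and $Y$. Their quotient by $\mathrm{GL}(V)$ is the smooth variety $\cG$, and $V$ descends to the tautological bundle $\cV$. The torus $\tT=(\C^\times)^2\times\mathbb{T}_r$, where $\mathbb{T}_r=\{Q=\mathrm{diag}(Q_1,\dots,Q_r)\}$, acts by
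\[
(t_1,t_2,Q)\cdot(X,Y,\gamma,\delta)=(t_1X,\ t_2Y,\ \gamma Q^{-1},\ t_1t_2Q\delta).
\]
The subtorus $\cT=\mathbb{T}\times\mathbb{T}_r$ is given by $t_1=t_2^{-1}=q$.

The two tori have the same fixed points, labelled by $\lambda=(\lambda^1,\dots,\lambda^r)\in\cP$. For a box $\square=(i,j)$ of $\lambda^c$ and $1\le b\le r$, put
\[
a(\square)=\lambda^c_i-j,\qquad l_b(\square)=(\lambda^b)'_j-i,\qquad
\omega(\square,b)=Q_cQ_b^{-1}\,t_1^{\,l_b(\square)+1}\,t_2^{-a(\square)},
\]
where the prime denotes the transposed partition. By \cite[Proposition 2.9, Theorem 2.11]{NY},
\begin{equation}\label{eq:weights}
\cV|_\lambda=\sum_c\sum_{(i,j)\in\lambda^c}Q_ct_1^{1-i}t_2^{1-j},\qquad
T_\lambda\cG=\sum_{\square\in\lambda}\sum_{b=1}^r\Big(\omega(\square,b)+\frac{t_1t_2}{\omega(\square,b)}\Big).
\end{equation}
Thus the $\cT$-weights of $\cV|_\lambda$ are $z_\square=Q_cq^{j-i}$. No tangent weight is trivial on $\cT$.

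\subsection{Cells}\label{ss:cells}
Fix a cocharacter $\rho$ of $\tT$ with
\[
\langle\rho,t_2\rangle\gg\langle\rho,Q_r\rangle\gg\dots\gg\langle\rho,Q_1\rangle\gg\langle\rho,t_1\rangle>0 .
\]
It contracts the affinization of $\cG$ to a point, and $\cG$ is projective over its affinization. So $\cG$ is paved by the attracting cells $C_\lambda$, and the central fiber $\cL$ is paved by the repelling cells $C^-_\lambda$ \cite{BB}. The cell $C_\lambda$ is $\tT$-equivariantly isomorphic to the $\rho$-positive part of $T_\lambda\cG$. Using the weights of an ample line bundle, we order $\cP$ totally so that
\begin{equation}\label{eq:order}
\overline{C_\lambda}\subset\bigcup_{\mu\le\lambda}C_\mu,\qquad \overline{C^-_\lambda}\subset\bigcup_{\mu\ge\lambda}C^-_\mu .
\end{equation}

The weights $t_1t_2/\omega(\square,b)$ are all $\rho$-positive. For $\square\in\lambda^c$,
\begin{equation}\label{eq:positive}
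\omega(\square,b)\text{ is $\rho$-positive}\iff \square\text{ is the last box of its row and }b\le c .
\end{equation}
The other $\omega(\square,b)$ form the multiset $N_\lambda$ of weights normal to $C_\lambda$.

Put $\xi_\lambda=[\cO_{\overline{C_\lambda}}]$. These classes span $K_\cT(\cG)$ by the localization sequence, and
\begin{equation}\label{eq:triangular}
\xi_\lambda|_\mu=0\quad\text{for }\mu>\lambda,\qquad \xi_\lambda|_\lambda=\prod_{\omega\in N_\lambda}(1-\omega^{-1})\ne0 .
\end{equation}
Hence they form an $\cR$-basis, and restriction to the fixed points is an embedding $\iota^*\colon K_\cT(\cG)\to\cR^{\cP}$. By the cellular fibration lemma \cite[Lemma 5.5.1]{CG}, the cell closures also give a basis of the $K$-theory equivariant for any other subtorus of $\tT$.

\subsection{The support filtration}
The map $\varpi$ and the submodules $F^k$ were defined in the introduction.

\begin{lem}\label{lem:cellsupport}
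We have $\xi_\lambda\in F^{d(\lambda)}$.
\end{lem}
\begin{proof}
Let $\rho'$ be obtained from $\rho$ by making its $t_1$-component trivial. The map $\varpi$ is $\rho'$-invariant. By \eqref{eq:positive}, the $\rho'$-weights of $C_\lambda$ are nonnegative. The zero weights are the $\omega(\square,c)$ with $\square$ at the end of a row of $\lambda^c$, so the fixed subspace $C_\lambda^{\rho'}$ has dimension $\ell(\lambda)$. Since $\rho'$ contracts $C_\lambda$ onto this subspace, $\varpi(C_\lambda)=\varpi(C_\lambda^{\rho'})$ has dimension at most $\ell(\lambda)$.
\end{proof}

\begin{lem}\label{lem:vanishing}
If $\xi\in F^k$, then $\xi|_\lambda\in(q-1)^k\cR$ for all $\lambda\in\cP$.
\end{lem}
\begin{proof}
We may assume that $\xi$ is the class of a sheaf supported on $\varpi^{-1}(D)$, where $D\subset\A^n$ is closed, $\cT$-stable and of codimension at least $k$. The component of $\cG^{\mathbb{T}_r}$ through $\lambda$ is $M=\prod_c\Hilb_{|\lambda^c|}(\A^2)$, which is smooth of dimension $2n$.

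The fiber of the Hilbert--Chow morphism of $\Hilb_m(\A^2)$ over a cycle with $p$ distinct points has dimension $m-p$ \cite{Bri}. Such cycles with a prescribed projection to the first coordinate axis form a family of dimension at most $p$. Hence the fibers of $\varpi|_M$ have dimension at most $n$, and $M\cap\varpi^{-1}(D)$ has codimension at least $k$ in $M$. Let $M^\circ$ be its complement.

As $\mathbb{T}_r$ acts trivially on $M$, we can write $\xi|_M=\sum_{\alpha\in\Z^r}Q^\alpha\xi^{(\alpha)}$ with $\xi^{(\alpha)}\in K_{\mathbb{T}}(M)$. Each $\xi^{(\alpha)}$ vanishes on $M^\circ$. The restriction $H^j_{\mathbb{T}}(M;\Q)\to H^j_{\mathbb{T}}(M^\circ;\Q)$ is injective for $j<2k$, so the equivariant Chern character of $\xi^{(\alpha)}$ has no terms of degree less than $2k$. Its restriction to $\lambda$ is the Laurent polynomial $\xi^{(\alpha)}|_\lambda$ evaluated at $q=e^\epsilon$, where $\epsilon$ generates $H^2_{\mathbb{T}}(\mathrm{pt})$. So this polynomial vanishes to order at least $k$ at $q=1$.
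\end{proof}

\section{Cyclotomic Hecke algebra and K-theory of Gieseker space}\label{s:main}

\subsection{Cyclotomic Hecke algebra}
The $\cR$-algebra $\bH$ is generated by $T_1,\dots,T_{n-1}$, which satisfy the braid relations, and by commuting elements $L_1,\dots,L_n$, subject to
\[
(T_i+1)(T_i-q)=0,\qquad T_iL_iT_i=qL_{i+1},\qquad T_iL_j=L_jT_i\ \ (j\ne i,i+1),\qquad f(L_1)=0 .
\]
Write $s_i=(i\ i{+}1)$. For a polynomial $g$ in the $L_j$, the relations give
\begin{equation}\label{eq:bernstein}
T_i\,g=(s_ig)\,T_i+(q-1)L_{i+1}\frac{g-s_ig}{L_{i+1}-L_i}.
\end{equation}

We recall some facts from \cite{AK}. The elements $L^\alpha T_w$, with $\alpha\in\{0,\dots,r-1\}^n$ and $w\in\Sn$, form a basis of $\bH$. Their span $\bH^+$ over $\cR^+=\Z[q^{\pm1},Q_1,\dots,Q_r]$ is a subring containing the generators. The algebra $\bH_\F$ is split semisimple, with simple modules $S^\lambda$, $\lambda\in\cP$. The module $S^\lambda$ has a basis $(v_t)$ indexed by the standard tableaux of shape $\lambda$, in which
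\begin{equation}\label{eq:seminormal}
L_iv_t=z_iv_t,\qquad T_iv_t=\frac{(q-1)z_{i+1}}{z_{i+1}-z_i}\,v_t+\frac{qz_{i+1}-z_i}{z_{i+1}-z_i}\,v_{s_it}.
\end{equation}
Here $z_i=z_i(t)$ is $z_\square$ for the box of $t$ containing $i$, and $v_{s_it}=0$ if $s_it$ is not standard. Let $\chi_\lambda$ be the character of $S^\lambda$. Since $\cR$ and $\cR^+$ are integrally closed, $\chi_\lambda(\bH)\subset\cR$ and $\chi_\lambda(\bH^+)\subset\cR^+$.

Let $\tau\colon\bH\to\cR$ be the coefficient of $1$ in the basis $L^\alpha T_w$. The pairing $(x,y)\mapsto\tau(xy)$ on $\bH$ is symmetric and perfect \cite{MM}. One has $\tau=\sum_\lambda\chi_\lambda/\mathsf{s}_\lambda$, where $\mathsf{s}_\lambda\in\cR$ are the Schur elements. By a formula of Chlouveraki and Jacon \cite[Theorem 3.2]{CJ},
\begin{equation}\label{eq:schur}
\mathsf{s}_\lambda\doteq(q-1)^{-n}\prod_{c=1}^r\prod_{\square\in\lambda^c}\prod_{b=1}^r\big(1-q^{a(\square)+l_b(\square)+1}Q_cQ_b^{-1}\big).
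\end{equation}
The factors of this product are the $1-\omega(\square,b)$, restricted to $\cT$. Exactly $n$ of them vanish at $q=1$, each to order one, so $q-1$ does not divide $\mathsf{s}_\lambda$.

\subsection{Equivariant K-theory of Gieseker space}
Let $\kappa\colon\cR[z_1,\dots,z_n]^{\Sn}\to K_\cT(\cG)$ be the homomorphism of $\cR$-algebras with $\kappa(e_i)=[\Lambda^i\cV]$. The next statement is proved over $\C$ in \cite{KPS}, by localization and a theorem of McGerty and Nevins. We make the same reduction at the maximal ideals of $\cR$.

\begin{prop}\label{prop:kirwan}
The map $\kappa$ is surjective.
\end{prop}
\begin{proof}
It suffices to prove surjectivity after tensoring with $\Bbbk=\cR/\mathfrak m$ for every maximal ideal $\mathfrak m$. The field $\Bbbk$ is finite. Let $\phi\colon X^*(\cT)\to\Bbbk^\times$ be reduction modulo $\mathfrak m$, and let $\Sigma\subset\cT$ be the finite subgroup with $X^*(\Sigma)=X^*(\cT)/\ker\phi$.

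The smooth variety $\cG^\Sigma$ is paved by the affine spaces $C_\lambda^\Sigma$. Apply \eqref{eq:triangular} to $\cG$ and to $\cG^\Sigma$. In the bases of cell closures, the determinant of the restriction $K_\cT(\cG)\to K_\cT(\cG^\Sigma)$ is then a product of factors $1-\omega^{-1}$ with $\phi(\omega)\ne1$. So this map is invertible modulo $\mathfrak m$. Next, split an equivariant sheaf $E$ on $\cG^\Sigma$ into its $\Sigma$-isotypic parts $E_\chi$. The ring homomorphism $[E]\mapsto\sum_\chi[E_\chi]\otimes\phi(\chi)$ preserves the bases of cell closures. Together these maps give an isomorphism of algebras
\[
K_\cT(\cG)\otimes_\cR\Bbbk\simeq K(\cG^\Sigma)\otimes_\Z\Bbbk=\prod_{\mathbf v}K(\mathfrak M_{\mathbf v})\otimes_\Z\Bbbk .
\]
Here $\mathfrak M_{\mathbf v}$ runs over the nonempty loci on which the bundles $\cV_\chi$ have given ranks $\mathbf v=(v_\chi)$.

Each $\mathfrak M_{\mathbf v}$ is a Nakajima variety for the quiver with vertices $X^*(\Sigma)$ and arrows $\chi\to q^{-1}\chi$, and the $\cV_\chi$ are its tautological bundles. By \cite[Theorem 1.2, Corollary 1.4]{MN}, tautological classes generate its integral cohomology and its integral topological $K$-theory. The latter equals $K(\mathfrak M_{\mathbf v})$ because of the paving. So $\mathfrak M_{\mathbf v}$ is connected, and $K(\mathfrak M_{\mathbf v})\otimes\Bbbk$ is a finite-dimensional local algebra generated by the classes $[\Lambda^i\cV_\chi]$.

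Let $I$ be the image of $\kappa\otimes\Bbbk$, and let $p(u)=\sum_i(-1)^i\kappa(e_i)u^{n-i}\in I[u]$. On $\mathfrak M_{\mathbf v}$ we have
\[
p(u)=\prod_\chi p_\chi(u),\qquad p_\chi(u)=\sum_i(-\phi(\chi))^i[\Lambda^i\cV_\chi]\,u^{v_\chi-i},
\]
and $p_\chi(u)\equiv(u-\phi(\chi))^{v_\chi}$ modulo nilpotents. The $\phi(\chi)$ are distinct, so the reduction of $p$ determines $\mathbf v$. Hence different factors of the product define different maximal ideals of the Artinian ring $I$. It follows that $I=\prod_{\mathbf v}I_{\mathbf v}$, with $I_{\mathbf v}$ a local subalgebra of $K(\mathfrak M_{\mathbf v})\otimes\Bbbk$. By Hensel's lemma, the factorization $\prod_\chi(u-\phi(\chi))^{v_\chi}$ lifts to a factorization of $p$ into monic polynomials over $I_{\mathbf v}$. Such a lift is unique over $K(\mathfrak M_{\mathbf v})\otimes\Bbbk$, so $p_\chi\in I_{\mathbf v}[u]$. Thus $I_{\mathbf v}$ contains all the generators.
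\end{proof}

The central characters of the $S^\lambda$ give an isomorphism $\sigma\colon Z(\bH_\F)\to\F^\cP$. Following \cite{KPS}, put $\Phi=\sigma^{-1}\circ\iota^*$. By \eqref{eq:weights} and \eqref{eq:seminormal}, $\Phi(\kappa(g))=g(L_1,\dots,L_n)$. Proposition~\ref{prop:kirwan} therefore gives an isomorphism
\begin{equation}\label{eq:Phi}
\Phi\colon K_\cT(\cG)\xrightarrow{\ \sim\ }Z(\bH)^\JM .
\end{equation}

\begin{prop}\label{prop:divisible}
We have $\Phi(F^k)\subset(q-1)^kZ(\bH)$.
\end{prop}
\begin{proof}
For $\xi\in F^k$ and $y\in\bH$,
\[
\tau(\Phi(\xi)y)=\sum_\lambda\xi|_\lambda\,\chi_\lambda(y)/\mathsf{s}_\lambda .
\]
The left side lies in $\cR$ by \eqref{eq:Phi}. The right side has $(q-1)$-adic valuation at least $k$, by Lemma~\ref{lem:vanishing} and because $q-1$ divides no $\mathsf{s}_\lambda$. As the pairing is perfect, $\Phi(\xi)\in(q-1)^k\bH$. The element $(q-1)^{-k}\Phi(\xi)$ is central because $\bH$ is torsion-free.
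\end{proof}

By Lemma~\ref{lem:cellsupport}, we obtain elements
\[
\zeta_\lambda=(q-1)^{-d(\lambda)}\Phi(\xi_\lambda)\in Z(\bH).
\]
They form a basis of $Z(\bH_\F)$. To see that they span $Z(\bH)$, we pair them with two families of elements of $\bH$.

\subsection{Two determinants}
For a family $y=(y_\lambda)_{\lambda\in\cP}$ in $\bH$, put
\[
\Delta(y)=\det\big(\tau(\zeta_\mu y_\lambda)\big)_{\mu,\lambda}\in\cR .
\]
Let $m_k(\mu)$ be the number of parts of a partition $\mu$ equal to $k$. For $\lambda\in\cP$ define
\[
A_\lambda=\prod_c\prod_k[m_k(\lambda^c)]!,\qquad
B_\lambda=\prod_{b<c}\ \prod_{\square\in\lambda^c,\ a(\square)=0}\big(Q_b-q^{l_b(\square)+1}Q_c\big),
\]
and let $A=\prod_\lambda A_\lambda$ and $B=\prod_\lambda B_\lambda$.

\begin{lem}\label{lem:det}
For every family $y$, we have $\Delta(y)\doteq\det(\chi_\nu(y_\lambda))/AB$.
\end{lem}
\begin{proof}
In \eqref{eq:schur}, the factors with $\omega(\square,b)\in N_\lambda$ multiply to $\xi_\lambda|_\lambda$, up to a unit. The remaining factors are listed in \eqref{eq:positive}. Those with $b<c$ give $B_\lambda$. As $\square$ runs over the ends of the rows of length $k$ in $\lambda^c$, the number $l_c(\square)+1$ runs over $1,\dots,m_k(\lambda^c)$. So those with $b=c$ give $(q-1)^{\ell(\lambda)}A_\lambda$. Therefore
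\[
\mathsf{s}_\lambda\doteq(q-1)^{-d(\lambda)}\,\xi_\lambda|_\lambda\,A_\lambda B_\lambda .
\]
Now take determinants in $\tau(\zeta_\mu y_\lambda)=\sum_\nu(q-1)^{-d(\mu)}\xi_\mu|_\nu\,\mathsf{s}_\nu^{-1}\chi_\nu(y_\lambda)$ and use \eqref{eq:triangular}.
\end{proof}

Given $\lambda\in\cP$, cut $\{1,\dots,n\}$ into consecutive intervals whose lengths are the rows of $\lambda^1$, then the rows of $\lambda^2$, and so on. We call them the \emph{intervals of $\lambda$}. For an interval $J=\{i,\dots,j\}$ coming from $\lambda^c$, put $c(J)=c$ and $T_J=T_iT_{i+1}\cdots T_{j-1}$. Our two families are
\[
x_\lambda=\prod_JL_{\min J}^{\,c(J)-1}\,T_J,\qquad
y_\lambda=u_\lambda\prod_JT_J,\quad\text{where}\quad u_\lambda=\prod_{c=2}^r\ \prod_{i\le|\lambda^1|+\dots+|\lambda^{c-1}|}(L_i-Q_c).
\]
The elements $u_\lambda$ are those of Dipper, James and Mathas \cite{DJM}.

\begin{lem}\label{lem:x}
Up to a unit, $\Delta(x)$ is a nonzero element of $\Z[q^{\pm1}]$.
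\end{lem}
\begin{proof}
Since $x_\lambda\in\bH^+$, the value $\chi_\nu(x_\lambda)$ is a polynomial in $Q_1,\dots,Q_r$. By \eqref{eq:seminormal} it is homogeneous in these variables of degree $\sum_c(c-1)\ell(\lambda^c)$, which is the degree of $B_\lambda$. So $G=\det(\chi_\nu(x_\lambda))$ is a homogeneous polynomial of the same degree as $B$.

At $q=1$, $Q_c=e^{2\pi\sqrt{-1}\,c/r}$, the $\chi_\nu$ become the irreducible characters of $G(r,1,n)$, and the $x_\lambda$ become representatives of its conjugacy classes. Hence $G\ne0$.

By Lemma~\ref{lem:det}, $B$ divides $G$ in $\cR$. No variable $Q_c$ divides $B$, so $B$ divides $G$ in $\cR^+$. Comparing degrees, $G/B\in\Z[q^{\pm1}]$. The claim follows, since $\Delta(x)$ divides $G/B$ in $\cR$.
\end{proof}

For the second family we need the character table $\mathsf X_m=(\chi_\nu(\prod_JT_J))_{\nu,\mu}$ of the Hecke algebra of $\mathfrak S_m$. Here $\nu$ and $\mu$ are partitions of $m$, and $J$ runs over the intervals of $\mu$.

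\begin{lem}\label{lem:typeA}
We have $\det\mathsf X_m=\pm\prod_{\mu\vdash m}\prod_k[m_k(\mu)]!$.
\end{lem}
\begin{proof}
Let $p_k$ be the power sum symmetric functions, and define $g_k$ by
\[
1+(q-1)\sum_{k\ge1}g_ku^k=\exp\sum_{k\ge1}\frac{q^k-1}{k}\,p_ku^k .
\]
Ram's Frobenius formula \cite{Ram} says that $(\mathsf X_m)_{\nu\mu}$ is the coefficient of the Schur function $s_\nu$ in $\prod_ig_{\mu_i}$. Now $g_k$ equals $\frac{[k]}{k}p_k$ plus a polynomial in $p_1,\dots,p_{k-1}$. Hence
\[
\det\mathsf X_m=\det(\mathsf X_m|_{q=1})\prod_\mu\prod_i\frac{[\mu_i]}{\mu_i}.
\]
By the orthogonality relations for $\mathfrak S_m$, the square of $\det(\mathsf X_m|_{q=1})$ is $\prod_\mu\big(\prod_i\mu_i\prod_km_k(\mu)!\big)$.

Fix $j\ge1$. The pairs $(\mu,i)$ with $\mu_i=j$ and the pairs $(\mu,k)$ with $m_k(\mu)\ge j$ are both counted by $\sum_{k\ge1}\#\{\text{partitions of }m-jk\}$. Thus $\prod_\mu\prod_i[\mu_i]=\prod_\mu\prod_k[m_k(\mu)]!$. At $q=1$ this identity gives $\det(\mathsf X_m|_{q=1})=\pm\prod_\mu\prod_i\mu_i$, and the lemma follows.
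\end{proof}

\begin{lem}\label{lem:y}
The element $\Delta(y)$ divides a product of elements $q^jQ_b-Q_c$ with $b\ne c$.
\end{lem}
\begin{proof}
Put $n_c=|\lambda^c|$, and let $t$ be a standard tableau of shape $\nu$. The element $u_\lambda$ acts diagonally in the basis \eqref{eq:seminormal}. The smallest entry of $\nu^c$ lies in the corner, where $z_\square=Q_c$. So $u_\lambda v_t=0$ unless, for every $c$, all entries of $\nu^c$ exceed $n_1+\dots+n_{c-1}$. It follows that $\chi_\nu(y_\lambda)=0$ unless $\sum_{b\ge c}|\nu^b|\le\sum_{b\ge c}n_b$ for all $c$. The matrix $(\chi_\nu(y_\lambda))$ is therefore block triangular, with diagonal blocks indexed by $(n_1,\dots,n_r)$.

Suppose that $|\nu^c|=n_c$ for all $c$. Then $u_\lambda v_t\ne0$ only if $t$ has the first $n_1$ numbers in $\nu^1$, the next $n_2$ in $\nu^2$, and so on. On these vectors $u_\lambda$ acts by the scalar $U_\nu=\prod_{b<c}\prod_{\square\in\nu^b}(z_\square-Q_c)$. They span the module $S^{\nu^1}\otimes\dots\otimes S^{\nu^r}$ over the Hecke algebra of $\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_r}$. So the diagonal block is $\mathrm{diag}(U_\nu)\cdot(\mathsf X_{n_1}\otimes\dots\otimes\mathsf X_{n_r})$. By Lemma~\ref{lem:typeA}, its determinant is $\pm\prod_\nu U_\nu A_\nu$, with $\nu$ running over the block. Lemma~\ref{lem:det} now gives $B\,\Delta(y)\doteq\prod_{\nu\in\cP}U_\nu$.
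\end{proof}

\begin{thm}\label{thm:main}
The map $\Phi$ identifies $K_\cT(\cG)$ with $Z(\bH)^\JM$, and
\[
Z(\bH)=\sum_{k\ge0}(q-1)^{-k}\Phi(F^k)=\bigoplus_{\lambda\in\cP}\cR\,\zeta_\lambda,\qquad
Z(\bH)^\JM=\bigoplus_{\lambda\in\cP}(q-1)^{d(\lambda)}\cR\,\zeta_\lambda .
\]
\end{thm}
\begin{proof}
The statements about $Z(\bH)^\JM$ follow from \eqref{eq:Phi}. By Lemma~\ref{lem:cellsupport} and Proposition~\ref{prop:divisible},
\[
\bigoplus_\lambda\cR\zeta_\lambda\subset\sum_k(q-1)^{-k}\Phi(F^k)\subset Z(\bH).
\]
Let $z\in Z(\bH)$, and write $z=\sum_\mu a_\mu\zeta_\mu$ with $a_\mu\in\F$. All $\tau(zx_\lambda)$ and $\tau(zy_\lambda)$ lie in $\cR$. By Cramer's rule, $\Delta(x)a_\mu$ and $\Delta(y)a_\mu$ lie in $\cR$. By Lemmas~\ref{lem:x} and \ref{lem:y}, $\Delta(x)$ and $\Delta(y)$ are nonzero and have no common prime factor. Hence $a_\mu\in\cR$.
\end{proof}

\section{Pairing and the cocenter}\label{s:cocenter}

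\subsection{Geometric side}
Let $K^\cT(\cL)$ be the Grothendieck group of equivariant coherent sheaves on $\cL$. Since $\cL$ is projective, the Euler characteristic of the derived tensor product gives a pairing
\begin{equation}\label{eq:pairing}
K_\cT(\cG)\times K^\cT(\cL)\to\cR .
\end{equation}
This pairing is perfect (compare \cite[Section 4]{KPS}). Indeed, the closures of the cells $C^-_\mu$ give a basis of $K^\cT(\cL)$. By \eqref{eq:order}, the projective $\tT$-variety $\overline{C_\lambda}\cap\overline{C^-_\mu}$ has no fixed point if $\mu>\lambda$, so it is empty. For $\mu=\lambda$ it is a single transverse point. So the matrix of \eqref{eq:pairing} is unitriangular.

\subsection{Algebraic side}
Label the conjugacy classes of $G(r,1,n)$ by $\cP$ in the usual way, so that the rows of $\lambda$ are the cycle lengths of the underlying permutation. In the class $\lambda$, choose an element of minimal length in the standard generators, and a reduced word for it. Let $\beta_\lambda\in\bH$ be the same word in $L_1,T_1,\dots,T_{n-1}$. Hu and Shi \cite[Theorem 1.4(1)]{HS} proved that the $\beta_\lambda$ give an $\cR$-basis of $\Tr(\bH)$.

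For any commutative $\cR$-algebra $S$, the form $\tau$ identifies $Z(\bH_S)$ with $\mathrm{Hom}_\cR(\Tr(\bH),S)$. Since $\Tr(\bH)$ is free, $Z(\bH_S)=Z(\bH)\otimes_\cR S$. Also, $Z(\bH_S)^\JM$ is the image of $Z(\bH)^\JM\otimes_\cR S$. Theorem~\ref{thm:main} thus implies the following.

\begin{cor}\label{cor:basechange}
The $\zeta_\lambda$ form an $S$-basis of $Z(\bH_S)$, and
$Z(\bH_S)/Z(\bH_S)^\JM\simeq\bigoplus_\lambda S/(q-1)^{d(\lambda)}S$. \qed
\end{cor}

For $w\in\Sn$, let $|w|$ be $n$ minus the number of cycles of $w$. This is the least number of transpositions with product $w$. For $v\in\Sn$ put
\[
\bH^{(v)}=\bigoplus_{\alpha,w}(q-1)^{|v^{-1}w|}\,\cR\,L^\alpha T_w .
\]

\begin{lem}\label{lem:braid}
We have $L_1\bH^{(v)}\subset\bH^{(v)}$ and $T_i\bH^{(v)}\subset\bH^{(s_iv)}$. Consequently, $\bH^{(1)}$ contains all polynomials in the $L_j$, and $\tau(\beta_\lambda\bH^{(1)})\subset(q-1)^{d(\lambda)}\cR$.
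\end{lem}
\begin{proof}
The first inclusion follows from $f(L_1)=0$. By \eqref{eq:bernstein} and the quadratic relation,
\[
T_iL^\alpha T_w\in\cR\,L^{s_i\alpha}T_{s_iw}+(q-1)\sum_{\alpha'}\cR\,L^{\alpha'}T_w ,
\]
with all exponents still in $\{0,\dots,r-1\}$. The second inclusion follows, since $|(s_iv)^{-1}s_iw|=|v^{-1}w|$ and $|(s_iv)^{-1}w|\le|v^{-1}w|+1$.

So a word in $L_1,T_1,\dots,T_{n-1}$ with underlying permutation $v$ maps $\bH^{(1)}$ into $\bH^{(v)}$. Each $L_j$ is a unit times such a word with $v=1$, and $1\in\bH^{(1)}$. The word $\beta_\lambda$ has $|v|=d(\lambda)$, and $\tau(\bH^{(v)})=(q-1)^{|v|}\cR$.
\end{proof}

\subsection{Comparison}
Define the basis $(\Gamma_\lambda)$ of $Z(\bH)$ by $\tau(\Gamma_\lambda\beta_\mu)=\delta_{\lambda\mu}$.

\begin{thm}\label{thm:cocenter}
We have
\[
Z(\bH)^\JM=Z(\bH)\cap\bH^{(1)}=\bigoplus_{\lambda\in\cP}(q-1)^{d(\lambda)}\cR\,\Gamma_\lambda .
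\]
Moreover, there is a unique isomorphism
\[
K^\cT(\cL)\simeq\bigoplus_{\lambda\in\cP}(q-1)^{-d(\lambda)}\cR\,\beta_\lambda\subset\Tr(\bH)\otimes_\cR\F
\]
which, together with $\Phi$, carries \eqref{eq:pairing} to the pairing given by $\tau$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:braid}, each module in the first display is contained in the next. The outer two are free submodules of $Z(\bH)$ of full rank. Both of their inclusions into $Z(\bH)$ have determinant $\prod_\lambda(q-1)^{d(\lambda)}$, up to a unit; for $Z(\bH)^\JM$ this is Theorem~\ref{thm:main}. So they coincide. The second statement follows by passing to dual lattices, because \eqref{eq:pairing} is perfect.
\end{proof}

In particular, a central element is a symmetric polynomial in the $L_i$ exactly when the coefficient of each $L^\alpha T_w$ in it is divisible by $(q-1)^{|w|}$.

\section{Applications}\label{s:app}

We write $\cR_0=\cR/(q-1)$ and $\overline\bH=\bH/(q-1)\bH$. Then $\overline\bH=P\rtimes\Sn$, where
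\[
P=\cR_0[L_1,\dots,L_n]/(f(L_1),\dots,f(L_n)).
\]

\subsection{Generators of the center}
Let $D_{ij}$ be the polynomial $(f(u)-f(v))/(u-v)$ evaluated at $(L_i,L_j)$. By \eqref{eq:bernstein}, the elements $M_i=f(L_i)/(q-1)$ of $\bH_\F$ satisfy
\[
M_1=0,\qquad T_iM_{i+1}=M_iT_i+L_{i+1}D_{i,i+1}.
\]
So they lie in $\bH$. In $\overline\bH$ we have $L_iD_{ij}=L_jD_{ij}$, and the recursion gives
\begin{equation}\label{eq:M}
M_i=L_i\sum_{j<i}D_{ji}\,(j\ i)\qquad\text{in }\overline\bH .
\end{equation}

\begin{thm}\label{thm:generators}
For every commutative $\cR$-algebra $S$, the center $Z(\bH_S)$ is the image of the ring of diagonal invariants $S[u_1,\dots,u_n,v_1,\dots,v_n]^{\Sn}$ under $u_i\mapsto L_i$, $v_i\mapsto M_i$.
\end{thm}
\begin{proof}
The center commutes with base change. So does the ring of invariants, which has a basis of orbit sums of monomials. We may therefore take $S=\cR$. The image $Z'$ is central, because over $\F$ it consists of symmetric polynomials in the $L_i$. By Theorem~\ref{thm:main}, $Z'\supset Z(\bH)^\JM\supset(q-1)^{n-1}Z(\bH)$. It is thus enough to show that $Z(\bH)=Z'+(q-1)Z(\bH)$. Since $Z(\bH)/(q-1)Z(\bH)=Z(\overline\bH)$, we must show that $Z'$ maps onto $Z(\overline\bH)$. We use the triangularity argument of Murphy \cite{Mur}, in the form given by Brundan \cite{Bru} for $f=u^r$.

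For a nonempty $I\subset\{1,\dots,n\}$, choose $i\in I$ and put $D_I=\prod_{j\in I\setminus\{i\}}D_{ji}$. The relation $L_iD_{ij}=L_jD_{ij}$ shows that the elements $L_I^aD_I:=L_i^aD_I$ of $P$ do not depend on $i$. If $x$ is a root of $f$ in a commutative ring $R$, the annihilator of $u-x$ in $R[u]/(f)$ is the free $R$-module on $f(u)/(u-x)$. An element $\sum_wg_ww$ of $\overline\bH$ commutes with $P$ exactly when $(L_j-L_{w(j)})g_w=0$ for all $j$ and $w$. Computing these annihilators one variable at a time, we find that the centralizer of $P$ has the basis
\[
E(w,a)=\Big(\prod_IL_I^{\,a_I+|I|-1}D_I\Big)w .
\]
Here $I$ runs over the cycles of $w$, and each cycle has a color $a_I\in\{0,\dots,r-1\}$. The shift of the exponents is allowed because the $L_i$ are invertible. Conjugation by $\Sn$ permutes this basis. So the orbit sums $E_\lambda$, $\lambda\in\cP$, form a basis of $Z(\overline\bH)$, where a cycle of length $k$ and color $a$ stands for a row of length $k$ in $\lambda^{a+1}$.

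Let $(k_1,a_1),\dots,(k_p,a_p)$ be the lengths and colors of the cycles of $\lambda$, omitting those equal to $(1,0)$. Put $\|\lambda\|=k_1+\dots+k_p$. Define the support of $L^\alpha w$ as the set of $i$ with $\alpha_i\ne0$ or $w(i)\ne i$. Every monomial of $E_\lambda$ has support of size $\|\lambda\|$. Let $m_\lambda\in Z'$ be the image of the orbit sum of $\prod_{j=1}^pu_j^{a_j}v_j^{k_j-1}$.

Expand $m_\lambda$ in $\overline\bH$ using \eqref{eq:M}. A term is given by a monomial $\prod_jL_{i_j}^{a_j}M_{i_j}^{k_j-1}$ of $m_\lambda$ and, for each $j$, a sequence of $k_j-1$ indices smaller than $i_j$. Counting the $i_j$, this involves $\|\lambda\|$ indices. If two of them coincide, the term is a combination of monomials with support of size less than $\|\lambda\|$. If they are distinct, the term is an element $E(w,a)$ of type $\lambda$. Each such element occurs exactly once, because a $k$-cycle with largest entry $i$ has a unique expression $(j_1\ i)\cdots(j_{k-1}\ i)$. As $m_\lambda$ is central, we conclude that
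\[
m_\lambda\in E_\lambda+\sum_{\|\mu\|<\|\lambda\|}\cR_0E_\mu\qquad\text{in }\overline\bH .
\]
So the $m_\lambda$ span $Z(\overline\bH)$.
\end{proof}

\subsection{Specialization at one}
By the cell basis and Theorem~\ref{thm:main},
\[
\overline K:=K_{\mathbb{T}_r}(\cG)=K_\cT(\cG)\otimes_\cR\cR_0\simeq Z(\bH)^\JM|_{q=1}.
\]
Filter $\overline K$ by the images $\overline F{}^k$ of the $F^k$. Filter $Z(\overline\bH)$ by its intersections $Z_{\le k}$ with $\bigoplus_{|w|\le k}Pw$.

\begin{cor}\label{cor:gr}
Both filtrations are multiplicative, and $\gr K_{\mathbb{T}_r}(\cG)\simeq\gr Z(P\rtimes\Sn)$ as graded $\cR_0$-algebras.
\end{cor}
\begin{proof}
Identify $K_\cT(\cG)$ with $Z(\bH)^\JM$. The module $Z(\bH)^\JM\cap(q-1)^kZ(\bH)$ contains $F^k$. By Theorem~\ref{thm:main}, its image in $\overline K$ is spanned by the $\xi_\lambda$ with $d(\lambda)\ge k$, which lie in $F^k$. So this image is $\overline F{}^k$. Hence the first filtration is multiplicative. By Theorem~\ref{thm:cocenter}, $\overline F{}^k$ also has the basis $(q-1)^{d(\lambda)}\Gamma_\lambda$, $d(\lambda)\ge k$.

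The second filtration is multiplicative because $|vw|\le|v|+|w|$. Since $(q-1)^{d(\lambda)}\Gamma_\lambda\in\bH^{(1)}$, the image of $\Gamma_\lambda$ lies in $Z_{\le d(\lambda)}$. Conversely, $\tau(z\beta_\lambda)=0$ for $z\in Z_{\le k}$ and $d(\lambda)>k$, because the image of $\beta_\lambda$ lies in $Pw$ with $|w|=d(\lambda)$. So the $\Gamma_\lambda$ with $d(\lambda)\le k$ give a basis of $Z_{\le k}$.

Write $\Gamma_\lambda\Gamma_\mu=\sum_\nu c_{\lambda\mu}^\nu\Gamma_\nu$. In the two bases above, the structure constants of both graded algebras are $c^\nu_{\lambda\mu}|_{q=1}$ if $d(\nu)=d(\lambda)+d(\mu)$, and zero otherwise.
\end{proof}

We now describe $\overline K$ itself. For a Laurent series in $u^{-1}$, let $[\,\cdot\,]_-$ be its part with negative exponents. For a polynomial $h(u)$ over a commutative $\cR_0$-algebra, define
\[
\psi_0=1,\qquad\psi_k=\Big[\frac{h(u)}{f(u)}\,\psi_{k-1}\Big]_-=\sum_{c\ge1}\psi_{k,c}(h)\,u^{-c},\qquad
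\psi_\lambda(h)=\prod_{c=1}^r\prod_{i=1}^{\ell(\lambda^c)}\psi_{\lambda^c_i,\,c}(h).
\]

\begin{thm}\label{thm:q1}
There is a unique $\cR_0$-basis $(\varepsilon_\lambda)_{\lambda\in\cP}$ of $\overline K$ such that, for all $h$,
\[
\kappa\big(h(z_1)\cdots h(z_n)\big)=\sum_\lambda\psi_\lambda(h)\,\varepsilon_\lambda .
\]
The structure constants in $\varepsilon_\lambda\varepsilon_\mu=\sum_\nu N^\nu_{\lambda\mu}\varepsilon_\nu$ are determined by the identity
\[
\psi_\nu(hh')=\sum_{\lambda,\mu}N^\nu_{\lambda\mu}\,\psi_\lambda(h)\,\psi_\mu(h')
\]
in two arbitrary polynomials $h$ and $h'$.
\end{thm}
\begin{proof}
We use iterated integrals of the kind studied by Negu\c{t} \cite{Neg}. For a symmetric polynomial $g$, let $\phi_\lambda(g)\in\cR$ be the coefficient of $(z_1\cdots z_n)^{-1}$ in the expansion of
\[
\frac{g(z)}{f(z_1)\cdots f(z_n)}\ \prod_J\frac{z_{\max J}^{\,c(J)-1}}{\prod_{i,i+1\in J}(z_{i+1}-z_i)}\ \prod_{i<j}\frac{(z_j-z_i)^2}{(z_j-qz_i)(z_j-q^{-1}z_i)}
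\]
in the region $1\ll|z_1|\ll\dots\ll|z_n|$. Here $J$ runs over the intervals of $\lambda$.

For generic complex parameters, compute this coefficient by taking residues in $z_1$, then in $z_2$, and so on. Suppose that $z_1,\dots,z_{j-1}$ have been set to the values $z_i(t)$ for a standard tableau $t$ of shape $\mu$. The poles in $z_j$ that involve later variables lie outside the contour. By induction on the number of boxes,
\[
\frac1{f(u)}\prod_{\square\in\mu}\frac{(u-z_\square)^2}{(u-qz_\square)(u-q^{-1}z_\square)}
=\frac{\prod_{\square\text{ removable from }\mu}(u-z_\square)}{\prod_{\square\text{ addable to }\mu}(u-z_\square)} .
\]
The box containing $j-1$ is removable, so a factor $1/(z_j-z_{j-1})$ cancels if it is present. Thus the poles inside the contour are simple and lie at addable boxes. It follows that $\phi_\lambda(g)$ is an $\F$-linear combination of the values $\kappa(g)|_\nu$, with coefficients independent of $g$. By Proposition~\ref{prop:kirwan}, $\phi_\lambda$ descends to a linear form on $K_\cT(\cG)$, and hence on $\overline K$.

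At $q=1$ the last product in the integrand equals $1$. For a Laurent series $G$ in $z^{-1}$ and $|z|\ll|u|$, the coefficient of $z^{-1}$ in $G(z)/(u-z)$ is $[G(u)]_-$. Applying this along each interval gives
\begin{equation}\label{eq:phipsi}
\phi_\lambda\big(h(z_1)\cdots h(z_n)\big)\big|_{q=1}=\psi_\lambda(h).
\end{equation}

Now let $h=\sum_{m\le rn}h_mu^m$ have indeterminate coefficients, and give $h_m$ weight $m$. For $1\le k\le n$ and $1\le c\le r$, the lowest weight part of $\psi_{k,c}(h)$ has weight $m=kr-c$. It is the sum of $h_{m_1}\cdots h_{m_k}$ over the sequences with total $m$ and with $m_1+\dots+m_j<jr$ for all $j$. Since $m\ge(k-1)r$, it equals $h_0^{k-1}h_m$ plus a polynomial in $h_0,\dots,h_{m-1}$. The map $(k,c)\mapsto kr-c$ is a bijection onto $\{0,\dots,rn-1\}$. So these lowest parts, and hence the $\psi_{k,c}(h)$, are algebraically independent over every residue field of $\cR_0$. In particular, the $\psi_\lambda(h)$ are linearly independent over every such field.

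By \eqref{eq:phipsi}, the map $(\phi_\lambda)\colon\overline K\to\cR_0^\cP$ is then surjective. Both modules are free of the same rank, so it is bijective. Take $(\varepsilon_\lambda)$ to be the basis dual to $(\phi_\lambda)$. The identity for $\psi_\nu(hh')$ holds because $\kappa$ is multiplicative. The uniqueness claims follow from the linear independence of the $\psi_\lambda$.
\end{proof}

\subsection{Hilbert scheme of points}
Let $r=1$ and $Q_1=1$. Up to normalization, $(\Gamma_\lambda)$ is then the Geck--Rouquier basis \cite{GR} of the center of the Hecke algebra of $\Sn$. Theorem~\ref{thm:cocenter} becomes an isomorphism of rings
\[
K_{\mathbb{T}}(\Hilb_n(\A^2))\simeq\bigoplus_{\lambda\vdash n}(q-1)^{n-\ell(\lambda)}\,\Z[q^{\pm1}]\,\Gamma_\lambda .
\]
Corollary~\ref{cor:gr} becomes $\gr K(\Hilb_n(\A^2))\simeq\gr Z(\Z\Sn)$, the counterpart of \cite{LS,Vas}. In Theorem~\ref{thm:q1}, the cycle lemma shows that $k\,\psi_{k,1}(h)$ is the coefficient of $u^{k-1}$ in $h(1+u)^k$. Formulas of this Lagrange inversion type for tautological classes in the cohomology of $\Hilb_n(\A^2)$ appear in \cite{BNW}.

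\subsection{The scaling torus}
Put $\eta=t_1t_2-1$ and $\cR'=\C[\tT]/(\eta^2)$, so that $\cR'/(\eta)=\cR\otimes\C$. Let $K'$ be the base change of $K_{\tT}(\cG)$ to $\cR'$. It is free over $\cR'$, and $K'/\eta K'=K_\cT(\cG)\otimes\C$.

\begin{thm}\label{thm:nogo}
The following are equivalent.
\begin{enumerate}
\item[(a)] There are a flat $\cR'$-algebra $\bH'$ with $\bH'/\eta\bH'=\bH\otimes\C$ and a homomorphism of $\cR'$-algebras $\Phi'\colon K'\to Z(\bH')$ lifting $\Phi$.
\item[(b)] Either $n=1$ or $(n,r)=(2,1)$.
\end{enumerate}
\end{thm}
\begin{proof}
For $n=1$, take $\bH'=K'$. For $(n,r)=(2,1)$, put $\hbar=1+\eta/2$ and make $\cR'$ an $\cR$-algebra by $q\mapsto t_1/\hbar$. By \eqref{eq:weights} and \eqref{eq:triangular}, $K'=\cR'[x]/((x-Q_1^2q)(x-Q_1^2q^{-1}))$ with $x=\hbar\det\cV$. Take $\bH'=\bH_{\cR'}$ and $\Phi'(x)=L_1L_2$.

Now assume that (a) holds and (b) fails. We choose a point $p\in\cT$, two sequences $\mathbf i_1,\mathbf i_2\in(\C^\times)^n$ and three multipartitions, omitting empty components at the end.
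\begin{itemize}
\item For $n\ge3$, let $q$ be a primitive $n$-th root of unity at $p$, and $Q_1=1$. Take $\mathbf i_1=(1,q,\dots,q^{n-1})$ and $\mathbf i_2=(1,q^{-1},q,q^2,\dots,q^{n-2})$. Take $\lambda_0=((n-1,1))$, $\lambda_1=((n))$ and $\lambda_2=((n-2,1,1))$.
\item For $n=2$ and $r\ge2$, let $q=Q_2=2$ and $Q_1=1$ at $p$. Take $\mathbf i_1=(1,2)$ and $\mathbf i_2=(2,1)$. Take $\lambda_0=((1),(1))$, $\lambda_1=((2),\emptyset)$ and $\lambda_2=(\emptyset,(1,1))$.
\end{itemize}
In both cases, the remaining $Q_c$ are chosen not to be powers of $q$. For $j=1,2$, exactly two standard tableaux $t$ have $(z_1(t),\dots,z_n(t))=\mathbf i_j$ at $p$, and their shapes are $\lambda_0$ and $\lambda_j$. Also $\mathsf{s}_{\lambda_1}(p)=0$ by \eqref{eq:schur}.

Let $(\cO',\mathfrak m)$ be the completed local ring of $\cR'$ at $p$, and let $\cO=\cO'/(\eta)$. Extend scalars so that $\bH'$ is a free $\cO'$-algebra of finite rank. The subalgebra of $\bH_\cO$ generated by the $L_i$ is a product of local rings. Let $\mathsf e_j$ be its idempotent attached to $\mathbf i_j$. It has rank one on $S^{\lambda_0}$ and $S^{\lambda_j}$, and it kills the other $S^\lambda$. Lift $\mathsf e_1,\mathsf e_2$ to orthogonal idempotents of $\bH'$. Then $\mathsf e_i\bH'\mathsf e_j$ is free of rank $2$ for $i=j$, and of rank $1$ for $i\ne j$.

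Let $a$ and $b$ generate $\mathsf e_1\bH'\mathsf e_2$ and $\mathsf e_2\bH'\mathsf e_1$, and define $\varkappa\in\cO'$ by $aba=\varkappa a$. Modulo $\eta$, the elements $a$ and $b$ kill every $S^\lambda$ with $\lambda\ne\lambda_0$, and $\tau(ab)=\tau(ba)$ is a unit because the pairing on $\bH$ is perfect. Suppose that $\varkappa$ is a unit. Then $\mathsf e_1-\varkappa^{-1}ab$ gives an idempotent of $\bH_\cO$ which has rank one on $S^{\lambda_1}$ and kills the other $S^\lambda$. Applying $\tau$ gives $1/\mathsf{s}_{\lambda_1}\in\cO$, which is false. So $\varkappa\in\mathfrak m$. Modulo $\mathfrak m$, the elements $ab$ and $ba$ are thus nonzero and nilpotent. Hence $\{\mathsf e_1,ab\}$ and $\{\mathsf e_2,ba\}$ are bases of $\mathsf e_1\bH'\mathsf e_1$ and $\mathsf e_2\bH'\mathsf e_2$.

For $\xi\in K'$ and $z=\Phi'(\xi)$, write
\[
za=\theta_0(\xi)a,\qquad z\mathsf e_1\in\theta_1(\xi)\mathsf e_1+\cO'ab,\qquad z\mathsf e_2\in\theta_2(\xi)\mathsf e_2+\cO'ba .
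\]
This defines homomorphisms of $\cR'$-algebras $\theta_j\colon K'\to\cO'$. From $za=(z\mathsf e_1)a=a(z\mathsf e_2)$ we get
\begin{equation}\label{eq:congruence}
\theta_0\equiv\theta_1\equiv\theta_2\pmod{\varkappa}.
\end{equation}
Acting on $S^{\lambda_j}$ shows that $\theta_j(\xi)\equiv\xi|_{\lambda_j}$ modulo $\eta$. The ring $\cO'$ embeds into its localization $E$ at the prime $(\eta)$, and $K'\otimes E=E^\cP$ by \eqref{eq:triangular}. As $E$ is local, every homomorphism of $E$-algebras $E^\cP\to E$ is a projection. Hence $\theta_j(\xi)=\xi|_{\lambda_j}$.

Apply \eqref{eq:congruence} to $\xi=\det\cV$. It shows that $\varkappa$ divides $\omega_1-1$ and $\omega_2-1$, where $\omega_j=\det\cV|_{\lambda_j}/\det\cV|_{\lambda_0}$. By \eqref{eq:weights}, in the two cases
\[
(\omega_1,\omega_2)=(t_1t_2^{1-n},\ t_1^{-2}t_2^{n-2})\qquad\text{or}\qquad(\omega_1,\omega_2)=(Q_1Q_2^{-1}t_2^{-1},\ Q_2Q_1^{-1}t_1^{-1}).
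\]
Each pair is linearly independent in $X^*(\tT)$. So $\omega_1-1$ and $\omega_2-1$ are linearly independent in $\mathfrak m/\mathfrak m^2=T_p^*\tT$. But the multiples of $\varkappa$ span at most a line in this space, a contradiction.
\end{proof}

Since $q\ne1$ at the point $p$, the obstruction remains after inverting $q-1$.

\end{document}
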